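# On the Hamiltonian formalism of WDVV equations with a non-flat unit or a Hessian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Opanasenko and Vitolo proved that WDVV equations with constant metric and constant unit are Hamiltonian in every dimension. We remove each of the two constancy assumptions. For a constant metric, we show that the equations with a prescribed unit field are passive exactly when the unit is constant or an Euler field. The second case contains almost dual Frobenius manifolds, ∨-systems and curved WDVV equations on space forms. We construct for it a local third-order Hamiltonian operator, a compatible first-order operator and an infinite hierarchy. We then prove that the WDVV equations of quantum K-theory, whose metric is the Hessian of the potential, are commuting flows of a local Hamiltonian operator, which also has a compatible partner. Finally, we show that a nondegenerate operator of this kind cannot exist if the unit is left free. All results hold in arbitrary dimension.

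## 1 Introduction

### 1.1 WDVV equations

Let $V$ be a real or complex vector space of dimension $N\ge2$ with a nondegenerate symmetric form $\eta=\langle\,,\rangle$. All functions are local and analytic. A potential $F$ on $V$ defines operators $C_a$ by $\langle C_av,w\rangle=d^3F(a,v,w)$. The WDVV equations with unit field $e=e(t)\neq0$ are

$$[C_a,C_v]=0,\qquad C_{e(t)}=I. \tag{1.1}$$

In the theory of Frobenius manifolds [4] the unit is constant. Two other normalizations are widely used.

1. **Euler unit.** Here $e=ct$ with $c\ne0$. This is the equation of almost dual potentials of charge $d\neq1$ [5] and of ∨-systems [24]. It is equivalent to the curved WDVV equations of $\mathcal N=4$ mechanics [10] on a space form (Proposition 3.2).
2. **Hessian metric.** In quantum K-theory [9, 12] the potential $G$ satisfies $G_{1\alpha\beta}=G_{\alpha\beta}$, and the metric in the associativity equations is $G_{\alpha\beta}$ itself.

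### 1.2 First problem: admissible units

For constant $e$, Opanasenko and Vitolo [18] solved (1.1) for the derivatives that do not involve a chosen variable. They verified for $N\le5$ that the resulting system is passive, that is, free of hidden integrability conditions, and conjectured this for all $N$.

**Problem:** for which fields $e(t)$ is (1.1) passive?

### 1.3 Second problem: a Hamiltonian formulation

For constant $e$, the hydrodynamic form of (1.1) is due to Mokhov [16]. Hamiltonian operators were found for $N=3$ in [6], for $N=4$ in [7, 19], and for further metrics and $N\le5$ in [23]. The Hamiltonian Theorem of [18] gives a third-order operator for all $N$ and $\eta$. Compatible first-order operators were computed in low dimensions in [13], and their existence in general is conjectured in [18]. See [14] for the current theory of such pairs.

All these works assume that both $e$ and $\eta$ are constant. The other normalizations are known to be integrable [22]. Generalized Legendre transformations [20] can change the unit, but they depend on a solution of the Lax pair, so they need not preserve the locality of an operator. The Hamiltonian hierarchy of [15] is attached to one solution of the K-theoretic equations, and is not a structure of the equations themselves.

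**Problem:** do WDVV equations remain Hamiltonian when $e$ or $\eta$ is not constant?

### 1.4 Main results

**Non-flat unit.** The system (1.1) is passive if and only if $e=e_0+ct$ (Theorem 3.1). For every $N,\eta,c$ it has a local third-order Hamiltonian operator and a compatible first-order one, both explicit (Theorem 4.2). They are defined along an arbitrary curve and are preserved when the curve moves. We also find the Hamiltonians and $N-1$ infinite Lenard–Magri chains (Theorems 4.4 and 4.5).

**Hessian metric.** The K-theoretic WDVV equations are commuting flows of a local Hamiltonian operator, with linear Hamiltonians and a compatible nonlocal operator (Theorem 5.1).

**Sharpness.** If no unit is prescribed, there is no nondegenerate operator, of any order, that is polynomial in the derivatives of the fields (Theorem 6.1).

Our subject is the non-constant case, but the proofs are uniform in $c$. At $c=0$ they give the operator of [18], and the passivity and existence statements conjectured there. We do not address the conjectured uniqueness of the first-order operator. As in [18], we work on the open set where one multiplication operator determines the others.

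The idea of obtaining symplectic forms from a Lax operator goes back to Krichever–Phong [11] and Terng–Uhlenbeck [21]. What we add is a division argument in the spectral parameter, and the proof that the operators it selects are local.

## 2 Preliminaries

### 2.1 Operators with a cyclic vector

Write $\mathfrak g=\operatorname{End}V=\mathfrak s\oplus\mathfrak k$ for the splitting into self-adjoint and skew-adjoint operators. The two parts are orthogonal for $(X,Y)=\operatorname{tr}XY$. Put

$$v^\flat=\langle v,\cdot\rangle,\qquad a\odot v=av^\flat+va^\flat,\qquad a\wedge v=av^\flat-va^\flat .$$

The space $\mathfrak s_e=\{\xi\in\mathfrak s:\xi e=0\}$ has dimension $N(N-1)/2$. Its annihilator in $\mathfrak s$ is $e\odot V$.

We call $U\in\mathfrak s$ *regular* if $e$ is a cyclic vector for $U$. In that case $A_a$ denotes the unique polynomial in $U$ with $A_ae=a$. We write $\mathbf a=\operatorname{ad}U$.

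**Lemma 2.1.** *Let $U$ be regular.*

1. *The centralizer of $U$ in $\mathfrak g$ is $\{A_a\}\subset\mathfrak s$, and $\langle A_av,w\rangle$ is totally symmetric.*
2. *The map $\xi\mapsto([U,\xi],\xi e)$ is an isomorphism $\mathfrak s\to\mathfrak k\oplus V$.*
3. *The map $(\omega,w)\mapsto[U,\omega]-e\odot w$ is an isomorphism $\mathfrak k\oplus V\to\mathfrak s$.*

*Proof.* An operator commuting with $U$ is determined by its value on $e$, and $A_av=A_aA_ve=A_va$. This gives 1 and the injectivity in 2. If $[U,\omega]=e\odot w$, pairing with $A_a$ gives $\langle a,w\rangle=0$ for all $a$. Hence $w=0$, and $\omega=0$ by 1. The dimensions agree in both cases. ∎

Let $e,p$ be linearly independent. In a generic complex orthonormal basis the components $e_i$ are nonzero and the ratios $p_i/e_i$ are distinct. Indeed, each of these conditions defines a nonempty Zariski open subset of the irreducible variety $SO(N,\mathbb C)$. The operator $\operatorname{diag}(p_i/e_i)$ is then regular, so a generic $U\in\mathfrak s$ with $Ue=p$ is regular.

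Now let all data depend on $x$. Let $\nabla$ be a metric connection with $\nabla e=cUe$, and put $\Lambda=\nabla+cU$. Then $\nabla(ev^\flat)=c[U,ev^\flat]+e(\Lambda v)^\flat$. The self-adjoint and skew-adjoint parts of this identity are

$$\nabla(e\odot v)=c[U,e\wedge v]+e\odot\Lambda v,\qquad \nabla(e\wedge v)=c[U,e\odot v]+e\wedge\Lambda v. \tag{2.1}$$

### 2.2 Hamiltonian operators and the Division Lemma

Let $D$ be the total $x$-derivative and $\ell_Q$ the linearization of a differential function $Q$ of the fields $u^i$. Explicit dependence on the independent variables is allowed.

Nonlocal operators are rational matrix pseudodifferential operators, in the framework of De Sole and Kac [2]. Such an operator is *Hamiltonian* if it is skew-adjoint and satisfies the Jacobi identity of [2]. For differential operators this is the usual notion [17]. We call $S$ *closed* if it is skew-adjoint and

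$$\sum_{m\ge0}\Big(\frac{\partial S_{ki}(\mu)}{\partial u^j_{(m)}}\lambda^m-\frac{\partial S_{kj}(\lambda)}{\partial u^i_{(m)}}\mu^m+(-\lambda-\mu-D)^m\frac{\partial S_{ij}(\lambda)}{\partial u^k_{(m)}}\Big)=0. \tag{2.2}$$

This is an identity of series in $\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}$ with finitely many terms of each degree. We use the following result [2, Section 6]: *an invertible skew-adjoint rational operator is closed if and only if its inverse is Hamiltonian.*

A system $u_\tau=\varphi$ *preserves* $P$ if $D_\tau(P)=\ell_\varphi P+P\ell_\varphi^*$. For $S=P^{-1}$ this means that

$$\operatorname{Lie}S:=D_\tau(S)+S\ell_\varphi+\ell_\varphi^*S=0 .$$

Let $Q=Q_0+zQ_1$ be a $\mathfrak g$-valued differential function, and set

$$L_z=D-\operatorname{ad}Q,\qquad S_z=\ell_Q^*L_z^{-1}\ell_Q .$$

Every coefficient of $S_z$ is a polynomial in $z$.

**Lemma 2.2 (Division Lemma).** *Suppose that $S_z=\Sigma_z+q(z)\Omega_z$, where $q$ is a quartic with constant coefficients and $\Sigma_z,\Omega_z$ are rational operators. Suppose that the coefficients of $\Omega_z$ are polynomials in $z$, and those of $\Sigma_z$ are polynomials of degree at most $3$. Then:*

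1. *$\Omega_z$ is closed for every $z$.*
2. *If a system satisfies $D_\tau Q=L_zM$ for a differential function $M=M_0+zM_1$, then $\operatorname{Lie}\Omega_z=0$.*

*Proof.* We first show that $S_z$ is closed. On fields $(Y,u)$ with $Y\in\mathfrak g$, the differential operator $(D-\operatorname{ad}Y)\oplus D$ is Hamiltonian, its first summand being the affine Lie–Poisson operator. It remains Hamiltonian after the invertible substitution $Y=\tilde Y+Q$. Its inverse in the variables $(\tilde Y,u)$ is therefore closed. The $uu$-block of this inverse is

$$\ell_Q^*\big(D-\operatorname{ad}(\tilde Y+Q)\big)^{-1}\ell_Q+D^{-1}.$$

The identities (2.2) with three $u$-indices involve only this block and derivatives with respect to the jets of $u$. The coefficients are polynomial in the jets of $\tilde Y$, so we may put $\tilde Y=0$. The constant term $D^{-1}$ does not contribute, and $S_z$ is closed.

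Both conditions of closedness are linear. Apply them to $S_z=\Sigma_z+q\Omega_z$. In each coefficient, a multiple of $q$ equals a polynomial of degree at most $3$, so both vanish. This proves 1.

For 2, put $\mathcal E=D_\tau-\ell_\varphi$ and $L^\tau=D_\tau-\operatorname{ad}M$. The hypothesis gives $[L^\tau,L_z]=0$, and its linearization is $\ell_Q\mathcal E=L^\tau\ell_Q-L_z\ell_M$. Hence

$$S_z\mathcal E=\ell_Q^*L_z^{-1}L^\tau\ell_Q-\ell_Q^*\ell_M .$$

The first term is self-adjoint, since $L_z$ and $L^\tau$ are commuting skew-adjoint operators. Thus

$$\operatorname{Lie}S_z=(S_z\mathcal E)^*-S_z\mathcal E=\ell_Q^*\ell_M-\ell_M^*\ell_Q,$$

which has degree at most $2$ in $z$. So $q\operatorname{Lie}\Omega_z$ has degree at most $3$, and it vanishes. ∎

## 3 First-order WDVV systems

### 3.1 A particular case: $N=3$

Take $\eta=2\,dt^1dt^3+(dt^2)^2$, $e=\partial_1+ct$ and $f(x,y)=F(0,x,y)$. On the plane $t^1=0$ the unit condition reads

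$$F_{1\alpha\beta}=\eta_{\alpha\beta}-cxF_{2\alpha\beta}-cyF_{3\alpha\beta}.$$

Associativity becomes

$$f_{yyy}=f_{xxy}^2-f_{xxx}f_{xyy}+cx\,(f_{xxx}f_{yyy}-f_{xxy}f_{xyy})+2cy\,(f_{xxy}f_{yyy}-f_{xyy}^2).$$

In the variables $(u^1,u^2,u^3)=(f_{xxx},f_{xxy},f_{xyy})$ this is

$$u^1_y=u^2_x,\qquad u^2_y=u^3_x,\qquad u^3_y=\Big(\frac{(u^2)^2-u^1u^3-cx\,u^2u^3-2cy\,(u^3)^2}{1-cx\,u^1-2cy\,u^2}\Big)_x. \tag{3.1}$$

At $c=0$ it is the system of [6, 16].

### 3.2 The Reduction Theorem

Let $\gamma(x)$ be a curve whose velocity $p=\gamma_x$ is not parallel to $e$. The *datum* of a solution on $\gamma$ is $U=C_p$. It satisfies $Ue=p$, so it has $N(N-1)/2$ free components.

If $U$ is regular, Lemma 2.1 shows that the algebraic equations (1.1) have exactly one solution with this datum, namely $C_a=A_a$. Along a family of curves $\gamma(x,\tau)$, the symmetry of $d^4F$ then gives the *first-order WDVV system*

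$$U_\tau=DA_{\gamma_\tau}. \tag{3.2}$$

We call (1.1) *passive* if every regular analytic datum on every such curve comes from a local solution.

**Theorem 3.1 (Reduction Theorem).** *The system (1.1) is passive if and only if $e=e_0+ct$ with constant $e_0$ and $c$. In this case the systems (3.2) of any multi-parameter family of curves commute, and a regular datum determines $F$ up to a quadratic polynomial.*

*Proof.* Let $E$ be the Jacobian matrix of $e$. Differentiating $C_ve=v$ along $a$ gives $(\partial_aC_v)e+C_vEa=0$. The first term is symmetric in $a,v$, so $C_vEa=C_aEv$. Taking $v=e$ yields $E=C_{Ee}$.

If the system is passive, $E$ therefore commutes with every regular $U$. It then commutes with all of $\mathfrak s$, so $E=c(t)I$. Since $N\ge2$, the equality of the mixed derivatives of $e$ forces $c$ to be constant.

Conversely, let $e=e_0+ct$, so that $e_x=cUe$. Put $A=A_{\gamma_\tau}$. From $Ae=\gamma_\tau$ we get

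$$\partial_\tau(Ue-\gamma_x)=A_xe+cU\gamma_\tau-\gamma_{x\tau}=c[U,A]e=0 .$$

So (3.2) respects the constraint. For a second parameter $\sigma$, put $\tilde A=A_{\gamma_\sigma}$ and $Z=D_\sigma A-D_\tau\tilde A$. Differentiating $[U,A]=[U,\tilde A]=0$, $Ae=\gamma_\tau$ and $\tilde Ae=\gamma_\sigma$ gives

$$[U,Z]=D[A,\tilde A]=0,\qquad Ze=-c[A,\tilde A]e=0 .$$

Hence $Z=0$, and the systems commute.

Include $\gamma$ in a coordinate system $\gamma(x,\tau_1,\dots,\tau_{N-1})$. By commutativity, a regular datum has a unique formal joint solution. It converges, by the Cauchy–Kovalevskaya theorem applied to one $\tau_i$ at a time. On this solution (3.2) and $Z=0$ say that the matrix one-form $\sum_\alpha A_{\partial_\alpha}dt^\alpha$ is closed. The symmetric tensor $\langle A_av,w\rangle$ thus has a symmetric derivative, so it equals $d^3F$. ∎

### 3.3 Curved WDVV equations

The following correspondence is elementary. A version for Hesse–Frobenius structures is in [25].

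**Proposition 3.2.** *Let $e=t$ and let $\mathcal S=\{\langle t,t\rangle=\varepsilon\}$, $\varepsilon\ne0$, have Levi-Civita connection $\nabla$ and curvature $\mathrm{Rm}$. Restriction of $d^3F$ to $\mathcal S$ identifies solutions of (1.1), modulo quadratic polynomials, with symmetric $3$-tensors $\Gamma$ such that $\nabla\Gamma$ is symmetric and $[\Gamma_a,\Gamma_v]+\mathrm{Rm}(a,v)=0$.*

*Proof.* Differentiating $C_t=I$ shows that $C$ is homogeneous of degree $-1$. For tangent vectors $a,v$ we have $C_av=\Gamma_av+\varepsilon^{-1}\langle a,v\rangle t$ and $C_at=a$. So $C$ and $\Gamma$ determine each other, and $[C_a,C_v]=[\Gamma_a,\Gamma_v]+\mathrm{Rm}(a,v)$.

On tangent vectors, $\nabla\Gamma$ and the derivative of $C$ differ by a totally symmetric tensor. The components of the derivative of $C$ with one radial argument all equal $-C$. So one of these derivatives is symmetric if and only if the other is. ∎

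## 4 WDVV equations as bi-Hamiltonian systems

In this section $e=e_0+ct$. The fields $u^i$ are affine coordinates on the space $\{U\in\mathfrak s:Ue=p\}$, which depends on $x$. Vectors are elements of $\mathfrak s_e$, and covectors are elements $X\in\mathfrak s$ taken modulo $e\odot V$. Let $\iota:\mathfrak s_e\to\mathfrak s$ be the inclusion, so that $\iota^*$ is the quotient map.

### 4.1 The operators

Given $X\in\mathfrak s$, Lemma 2.1 determines $\omega\in\mathfrak k$, $w\in V$ and $\xi\in\mathfrak s$ from the linear algebraic equations

$$[U,\omega]=X_x+e\odot w,\qquad [U,\xi]=\omega_x+c\,e\wedge w,\qquad \xi e=-c\,\omega e. \tag{4.1}$$

For $\kappa\in\mathfrak k$ put $R(\kappa)=DA_{\kappa e}+c[U,\kappa]$. We define

$$P_3X=D\big(\xi-c^2X+c^2(\operatorname{tr}X)I\big), \tag{4.2}$$

$$\begin{gathered}P_1X=D\big(X-A_{Xe}+(\operatorname{tr}X)I\big)+e\odot w+R(\kappa),\\ \kappa=D^{-1}\big(e\wedge w-c[U,X]\big).\end{gathered} \tag{4.3}$$

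In particular, $P_3$ is a differential operator.

We also need an auxiliary operator $K$. For $\sigma\in\mathfrak k$, define $\xi(\sigma)\in\mathfrak s$ and $K\sigma$ by

$$[U,\xi(\sigma)]=\sigma_x,\qquad \xi(\sigma)e=-c\,\sigma e,\qquad K\sigma=D\xi(\sigma)-c^2[U,\sigma].$$

In the next lemma and theorem, $X$ is an indeterminate, and all identities are identities of pseudodifferential operators.

**Lemma 4.1.** *Put $v=(D+cU)^{-1}w$ and*

$$\tilde X=X+e\odot v,\qquad \tilde\omega=\omega+c\,e\wedge v,\qquad \rho=D^{-1}[U,\tilde X].$$

*Then*

$$\tilde X_x=[U,\tilde\omega],\qquad P_3X=K\tilde\omega,\qquad P_1X=K\rho .$$

*Both operators take values in $\mathfrak s_e$ and vanish on $e\odot V$.*

*Proof.* The first identity follows from (2.1) and (4.1). Its trace gives $2\langle e,v\rangle=-\operatorname{tr}X$.

By (2.1), the operator $\xi+c^2(e\odot v-2\langle e,v\rangle I)$ satisfies the two equations that define $\xi(\tilde\omega)$. Therefore

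$$K\tilde\omega=D\big(\xi+c^2e\odot v+c^2(\operatorname{tr}X)I-c^2\tilde X\big)=P_3X .$$

Again by (2.1), $\kappa=e\wedge v-c\rho$. Next, $\xi(\rho)=\tilde X-A_y$, where

$$y=\tilde Xe+c\rho e=Xe-(\operatorname{tr}X)e-\kappa e .$$

Also, $\tilde X_x-c^2[U,\rho]=X_x+e\odot w+c[U,\kappa]$. Together these give $K\rho=P_1X$.

To see that $K\sigma\in\mathfrak s_e$, put $Y=\xi(\sigma)+c\sigma$. Then $Ye=0$ and $K\sigma=Y_x-c[U,Y]$. Since $(D-cU)e=0$, it follows that $(K\sigma)e=0$.

Finally, if $X=e\odot a$, then (2.1) gives $v=-a$. So $\tilde X$, $\tilde\omega$ and $\rho$ all vanish. ∎

### 4.2 The Bi-Hamiltonian Theorem

**Theorem 4.2 (Bi-Hamiltonian Theorem).** *Let $N\ge2$, and let $\eta$, $c$ and $\gamma$ be arbitrary.*

1. *$P_3$ and $P_1$ are compatible Hamiltonian operators.*
2. *Every first-order WDVV system (3.2) preserves both.*
3. *$P_3$ is a differential operator of order three. Its leading coefficient is the inverse of the nondegenerate Monge metric $-\operatorname{tr}[U,dU]^2$.*
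4. *$P_1$ is the sum of a first-order differential operator and the tail*
$$\sum_iR(\kappa_i)\,D^{-1}\big(R(\kappa^i),\,\cdot\,\big),$$
*where $\kappa_i,\kappa^i$ are dual bases of $\mathfrak k=\mathfrak{so}(\eta)$.*

*Proof.* Take $Q=zU$. Then (3.2) reads $D_\tau Q=L_z(zA_{\gamma_\tau})$.

On $\mathfrak s$ put $J=\mathbf aD^{-1}\mathbf a$ and $T_z=D-z^2J$. Since $\mathbf a$ interchanges $\mathfrak s$ and $\mathfrak k$, the $\mathfrak{ss}$-block of $L_z^{-1}$ is $T_z^{-1}$. The resolvent identity gives

$$S_z=z^2\iota^*T_c^{-1}\iota+z^2(z^2-c^2)\,\Omega_z,\qquad \Omega_z=\iota^*T_z^{-1}JT_c^{-1}\iota .$$

By the Division Lemma, $\Omega_z$ is closed and its Lie derivative along (3.2) vanishes.

We now invert $\Omega_z$. Put $\sigma=\tilde\omega-z^2\rho$. By Lemma 4.1 and the definition of $\xi(\sigma)$,

$$(P_3-z^2P_1)X=K\sigma=T_c\,\xi(\sigma),\qquad J\xi(\sigma)=[U,\sigma]=T_z\tilde X .$$

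Hence $\Omega_z(P_3-z^2P_1)X=\iota^*\tilde X=\iota^*X$. Both operators are square matrices over a skew field, so

$$\Omega_z^{-1}=P_3-z^2P_1 .$$

This operator is thus Hamiltonian and preserved for every $z$. The Jacobi identity is quadratic in $z^2$ and the preservation condition is linear in $z^2$. Statements 1 and 2 follow.

At top order, (4.1) and (4.2) say that $Y=P_3X$ satisfies $\iota^*[U,[U,Y]]=\iota^*X_{xxx}$. We have $(Y,[U,[U,Y]])=-\operatorname{tr}[U,Y]^2$, and $\mathbf a:\mathfrak s_e\to\mathfrak k$ is invertible. This proves 3.

Pairing the first equation of (4.1) with $A_{\kappa^ie}$ gives $(\kappa^i,e\wedge w)=-(A_{\kappa^ie},X_x)$. Therefore

$$\kappa=\sum_i\kappa_i\Big(D^{-1}\big(R(\kappa^i),X\big)-(A_{\kappa^ie},X)\Big).$$

Substitution into (4.3) proves 4. ∎

By statement 2, the pencil is a structure of the WDVV equations themselves. Moving the curve carries it to the pencil of the new curve.

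**Remark 4.3.**

(a) For (3.1), the Monge metric is proportional to $2(du^1+cy\,\vartheta)\vartheta+(du^2-cx\,\vartheta)^2$, where

$$\vartheta=du^3+u^1du^2-u^2du^1+cx\,(u^3du^1-u^1du^3)+2cy\,(u^3du^2-u^2du^3).$$

At $c=0$ this is the metric of the operator in [6].

(b) For $N=2$, Euclidean $\eta$, $e=t$ and the unit circle, write $U=e\odot p+u\,pp^\flat$. Then $2P_3=D^3+4D$ and $2P_1=4D+DuD^{-1}uD$, a pair of modified KdV type.

(c) For $c=0$, $e=\partial_1$ and a coordinate line, $P_3$ is the operator of [18] up to a factor. The tail of $P_1$ reduces to

$$-\tfrac12\eta_{11}\sum_{\mu,\nu\ge2}\eta^{\mu\nu}\,(DA_{\partial_\mu})\,D^{-1}(DA_{\partial_\nu},\,\cdot\,),$$

which is the form conjectured there.

(d) For $c\neq0$ and $N\geq3$ the flows in the tail come from the noncommutative rotation group. The Jacobi identity for $P_1$ is the formal one of [2]. We make no claim about the boundary terms that may appear if $D^{-1}$ is realized as an integral operator.

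### 4.3 Hamiltonians and the hierarchy

Let $c\ne0$, and choose the origin so that $e=ct$. Rotations then take the place of the translations used in [18]. Let $B$ be the Hessian of $F$ along $\gamma$, so that $B_x=U$. As is usual for third-order operators [8], the Hamiltonians are local in this potential variable.

**Theorem 4.4 (Hamiltonian Theorem).** *Let $\kappa\in\mathfrak k$ be constant and $O_\tau=\exp(c\tau\kappa)$. If $F$ solves (1.1), the datum of $F\circ O_\tau$ on the fixed curve $\gamma$ obeys the autonomous system*

$$U_\tau=R(\kappa)=P_3\,\frac{\delta H_\kappa}{\delta U},\qquad H_\kappa=\frac1{2c}\int\operatorname{tr}\big(\kappa[B,B_x]\big)\,dx .$$

*This system preserves $P_3$ and $P_1$. Near a point where $\langle e,e\rangle\neq0$, the solution $F$ is recovered from its datum by solving $N-2$ such systems in succession.*

*Proof.* The datum of $F\circ O_\tau$ on $\gamma$ is $O_\tau^{-1}U'O_\tau$, where $U'$ is the datum of $F$ on $O_\tau\gamma$. So (3.2) gives $U_\tau=R(\kappa)$. This system reads $D_\tau Q=L_z(zA_{\kappa e}-c\kappa)$, and the Division Lemma shows that it preserves the pencil.

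Integration by parts gives $X=\delta H_\kappa/\delta U=c^{-1}[\kappa,B]$. The solution of (4.1) is $\omega=-\kappa/c$, $w=0$, $\xi=A_{\kappa e}$. Hence $P_3X=R(\kappa)$.

If $\langle e,e\rangle\ne0$, then $\mathfrak ke=e^\perp$. So we can choose $\kappa_1,\dots,\kappa_{N-2}$ such that $e$, $p$ and the vectors $\kappa_ie$ form a basis. Composing the corresponding flows gives $d^3F$ on a hypersurface transversal to $e$. Homogeneity gives it off the hypersurface. ∎

Like every flow in a tail, $R(\kappa)$ is generated through $P_1$ by the zero Hamiltonian, with $\kappa$ as the constant of integration in (4.3).

Now let $c$ be arbitrary, and let $U$ have simple spectrum with eigenprojectors $\pi_i$. By the standard formal diagonalization [3], there is a series $\mathcal G$ in $z^{-1}$, whose coefficients are differential functions, such that

$$\mathcal G^{-1}(D-zU)\mathcal G=D-\operatorname{diag}(\chi_1,\dots,\chi_N).$$

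Let $H^i_k$ be the integral of the coefficient of $z^{1-2k}$ in $\chi_i$, for $k\geq0$.

**Theorem 4.5.** *The local functionals $H^i_k$ are conserved by all systems (3.2) and are in involution. With a suitable constant of integration in (4.3),*

$$P_3\,\frac{\delta H^i_k}{\delta U}=P_1\,\frac{\delta H^i_{k+1}}{\delta U}.$$

*For $1\le i\le N-1$ and $k\ge0$ these flows are linearly independent.*

*Proof.* The series $\Pi^i=\mathcal GE_{ii}\mathcal G^{-1}=\sum_m\Pi^i_mz^{-m}$ is the unique solution of

$$D\Pi_m=[U,\Pi_{m+1}],\qquad \Pi^2=\Pi,\qquad \Pi_0=\pi_i .$$

By uniqueness, $\Pi_m$ lies in $\mathfrak s$ for even $m$ and in $\mathfrak k$ for odd $m$. Varying the diagonalization gives $\delta\int\chi_i=z\int(\Pi^i,\delta U)$, so $\delta H^i_k/\delta U=\Pi^i_{2k}$.

For $X=\Pi_{2k}$ we have $w=0$ and $\omega=\Pi_{2k+1}$. For $X=\Pi_{2k+2}$ we have $w=0$ and may take $\kappa=-c\Pi_{2k+1}$. Both sides of the recursion then equal

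$$K\Pi_{2k+1}=D\big(\Pi_{2k+2}-c^2\Pi_{2k}-A_y\big),\qquad y=(\Pi_{2k+2}+c\Pi_{2k+1})e .$$

For any vector function $y$ we have $\int(\Pi_m,DA_y)=-\int([U,\Pi_{m+1}],A_y)=0$. This proves conservation. Together with

$$\int(\Pi^j_l,D\Pi^i_m)=\int(\Pi^j_{l-1},D\Pi^i_{m+1})=\dots=0,$$

it also proves involution.

The top-order term of $\Pi^i_m$ is $\mathbf a^{-m-1}[\pi_i,D^mU]$ for $m\geq1$, where $\mathbf a$ is inverted on off-diagonal matrices. So the top-order term of $[U,K\Pi^i_{2k+1}]$ is $\mathbf a^{-2k-2}[\pi_i,D^{2k+3}U]$. By Lemma 2.1, the off-diagonal part of an element of $\mathfrak s_e$ is an arbitrary symmetric one. For fixed $k$, the only relation among these terms is therefore the one coming from $\sum_i\pi_i=I$. ∎

## 5 WDVV equations of quantum K-theory

### 5.1 The first-order systems

Let $V=\operatorname{Span}(e)\oplus W$. Let $f$ be a function on $W$ such that

$$g=\bar\eta+2b\,d^2f$$

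is nondegenerate, where $\bar\eta$ and $b\neq0$ are constant. In this section the scalar product on $V$ is $1\oplus g$, so $\mathfrak s$, $\mathfrak k$ and $\flat$ depend on the fields.

For $a\in W$, define $\Gamma_a\in\mathfrak s_e$ by $g(\Gamma_av,w)=d^3f(a,v,w)$, and put $C_a=\Gamma_a+e\odot a$. The equations $[C_a,C_v]=0$ are

$$g^{rs}(f_{ijr}f_{kls}-f_{ilr}f_{kjs})+g_{ij}g_{kl}-g_{il}g_{kj}=0. \tag{5.1}$$

The limit $b=0$ is the system of [18] with $\eta=1\oplus\bar\eta$.

For $b=\frac12$ and $\bar\eta=0$, (5.1) is Givental's equation [9] for $G=\exp(t^1+f)$. Indeed, with $\theta=dt^1+df$,

$$d^2G=G(\theta^2+g),\qquad d^3G=G(\theta^3+3\theta g+d^3f),$$

and we identify $W$ with $\ker\theta$. Where $G_{11}\ne0$, every solution of $G_{1\alpha\beta}=G_{\alpha\beta}$ has this form up to an affine function and a constant factor.

Fix a nonzero $p\in W$, and let $x$ be the coordinate along $p$. The fields are the $N(N-1)/2$ components of $B=d^2f$. Put

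$$\Gamma=g^{-1}B_x,\qquad U=\Gamma+e\odot p .$$

Where $U$ is regular, (5.1) is equivalent to $C_a=A_a$. So it gives the evolutionary systems

$$\partial_aB=g\Gamma_a,\qquad \Gamma_a:=A_a-e\odot a,\qquad a\in W. \tag{5.2}$$

We write variations as $\delta B=g\xi$ with $\xi\in\mathfrak s_e$, and all operators are expressed in this frame.

Put $\Theta=\Gamma-e\wedge p$. The connection $\nabla=D+b\Theta$ is metric, because $g_x=2bg\Gamma$, and it satisfies $\nabla e=bUe$. It acts on $\mathfrak g$ as $D+b\operatorname{ad}\Theta$. So (2.1) holds with $c=b$, and $\Lambda=D+2b\Gamma$ on $W$.

Define two operators from $\mathfrak s_e$ to $\mathfrak k$:

$$\psi\xi=[\Gamma-e\odot p,\xi]=[\Gamma,\xi]-e\wedge\xi p,$$

$$\Phi\xi=[U,\xi+e\odot v],\qquad v=2b\Lambda^{-1}(\xi p).$$

The operator $\Gamma-e\odot p$ is conjugate to $U$ by the reflection in $e$. Hence $\psi$ is an invertible matrix by Lemma 2.1. The pseudodifferential operator $\Phi$ is invertible, since its leading term is $\mathbf a$.

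### 5.2 The K-theoretic Hamiltonian Theorem

**Theorem 5.1.** *For every $N\geq2$, the differential operator*

$$P=\psi^{-1}\,\nabla\,(\psi^*)^{-1}$$

*is Hamiltonian, and it is compatible with the Hamiltonian operator*

$$\tilde P=\Phi^{-1}\mathbf a\nabla^{-1}\mathbf a\,(\Phi^*)^{-1}.$$

*The systems (5.2) preserve both operators, commute, and are generated through $P$ by*

$$H_a=-\frac2b\int B(p,a)\,dx .$$

*Every regular analytic $B(x)$ is the Hessian, along the $x$-axis, of a solution of (5.1). This solution is unique up to an affine function.*

*Proof.* **1. The variation of the Lax operator.** Take

$$Q=zU-b\Theta=(z-b)(\Gamma+pe^\flat)+(z+b)\,ep^\flat ,$$

so that $L_z=\nabla-z\mathbf a$. In particular,

$$L_{-b}=D+2b\operatorname{ad}(\Gamma+pe^\flat),\qquad L_b=D-2b\operatorname{ad}(ep^\flat).$$

Let $\xi\in\mathfrak s_e$ and $v\in W$ satisfy $\Lambda v=2b\,\xi p$. Direct computation gives

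$$\delta\Gamma=\xi_x+2b[\Gamma,\xi]=L_{-b}(\xi+ve^\flat),\qquad \delta(ep^\flat)=2b\,e(\xi p)^\flat=L_b(ev^\flat).$$

Since $L_{\mp b}=L_z+(z\pm b)\mathbf a$, we obtain

$$\begin{gathered}\delta Q=L_z\mathcal M\xi+(z^2-b^2)[U,\xi+e\odot v],\\ \mathcal M\xi:=(z-b)(\xi+ve^\flat)+(z+b)ev^\flat .\end{gathered} \tag{5.3}$$

The second identity in (2.1) also gives

$$[U,\xi+e\odot v]=\psi\xi+b^{-1}\nabla(e\wedge v). \tag{5.4}$$

**2. The pencil.** By (5.3), $\ell_Q=L_z\mathcal M+(z^2-b^2)\Phi$. Hence

$$S_z=-\mathcal M^*L_z\mathcal M+(z^2-b^2)(\Phi^*\mathcal M-\mathcal M^*\Phi)+(z^2-b^2)^2\,\Omega_z,\qquad \Omega_z=\Phi^*L_z^{-1}\Phi .$$

The first two terms have degree at most $3$ in $z$. So $\Omega_z$ is closed by the Division Lemma. The $\mathfrak{kk}$-block of $L_z^{-1}$ is $(\nabla-z^2\mathbf a\nabla^{-1}\mathbf a)^{-1}$. Therefore

$$\Omega_z^{-1}=\Omega_0^{-1}-z^2\tilde P$$

is Hamiltonian for every $z$.

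**3. Locality.** Put $\mathcal N\xi=b^{-1}e\wedge v$. By (5.4), $\Phi=\psi+\nabla\mathcal N$, so

$$\Omega_0-\psi^*\nabla^{-1}\psi=\tfrac12\big((\Phi+\psi)^*\mathcal N-\mathcal N^*(\Phi+\psi)\big).$$

Now

$$(\Phi+\psi)\xi=2[\Gamma,\xi]+p\wedge v-e\wedge\Gamma v .$$

The first two terms on the right are orthogonal to $e\wedge W$. Consequently

$$\big((\Phi+\psi)\xi_1,\mathcal N\xi_2\big)=2b^{-1}g(\Gamma v_1,v_2),$$

which is symmetric in the indices $1,2$. So $\mathcal N^*(\Phi+\psi)$ is self-adjoint. Thus $\Omega_0=\psi^*\nabla^{-1}\psi$, and $\Omega_0^{-1}=P$.

**4. The flows.** Since $\Gamma_ap=\Gamma a$, the pair $\xi=\Gamma_a$, $v=a$ satisfies $\Lambda v=2b\,\xi p$. For this pair $\xi+e\odot v=A_a$ commutes with $U$. So (5.3) becomes $\partial_aQ=L_zM$, with $M$ linear in $z$. By the Division Lemma, (5.2) preserves the pencil.

For the same pair, (5.4) gives $\psi\Gamma_a=\nabla(-b^{-1}e\wedge a)$. Moreover, for every $\xi\in\mathfrak s_e$,

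$$(-b^{-1}e\wedge a,\psi\xi)=-2b^{-1}g(a,\xi p)=-2b^{-1}\delta B(p,a).$$

So $\psi^*(-b^{-1}e\wedge a)$ is the gradient of $H_a$, and $P$ maps it to $\Gamma_a$.

**5. Commutativity.** For $a,w\in W$ we have $\partial_wB(p,a)=g(\Gamma w,a)=B_x(w,a)$. This is a total derivative, so $\{H_a,H_w\}=0$. Since $P$ is a Hamiltonian differential operator, the flows commute.

As in Theorem 3.1, a regular datum has a unique analytic joint solution. On it the tensor $\partial_aB(v,w)=g(\Gamma_av,w)$ is totally symmetric. Hence $B=d^2f$, and $f$ solves (5.1). ∎

## 6 WDVV equations without a prescribed unit

Let $\eta$ be constant again, and impose only $[C_a,C_v]=0$. Choose independent vectors $p,a$, with coordinates $x,y$ along them. Now $U=C_p$ is an arbitrary element of $\mathfrak s$. Where $p$ is cyclic for $U$, the operator $C_a$ is the polynomial $A(U)$ in $U$ with $A(U)p=Ua$. We get a system with $N(N+1)/2$ components,

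$$U_y=DA(U). \tag{6.1}$$

For $N=2$, see [1] and the references there.

**Theorem 6.1.** *Let $P$ be a matrix differential operator whose coefficients are analytic in $x,y,U$ and polynomial in $U_x,U_{xx},\dots$. Let $P_0$ be its value at $U_x=U_{xx}=\dots=0$. If (6.1) preserves $P$, then for generic $U$ the operator $P_0$ takes values in the centralizer of $U$, which has dimension $N$.*

*In particular, (6.1) has no such Hamiltonian operator with an invertible leading coefficient depending on $x,y,U$. The same holds if one adds a tail of Ferapontov type.*

The proof is a three-wave resonance argument in the spirit of Zakharov and Schulman [26].

*Proof.* **1. A general obstruction.** Fix a constant $U$ at which the Jacobian $A'$ has distinct eigenvalues $\nu_\alpha$, with eigenvectors $r_\alpha$. Write $A''(r_\beta,r_\gamma)=\sum_\alpha m^\alpha_{\beta\gamma}r_\alpha$. We claim that for distinct $\alpha,\beta,\gamma$,

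$$m^\alpha_{\beta\gamma}\ne0\ \text{ and }\ m^\beta_{\alpha\gamma}=0\quad\Longrightarrow\quad P_0^{\beta\beta}=0. \tag{6.2}$$

Evaluate the preservation condition at $U+\epsilon h\,r_\gamma$, where $h$ is a scalar function, and expand in $\epsilon$. A Ferapontov tail is $O(\epsilon^2)$ and plays no role.

At order zero,

$$\partial_yP_0^{\alpha\beta}=\nu_\alpha DP_0^{\alpha\beta}-\nu_\beta P_0^{\alpha\beta}D .$$

The leading term shows that $P_0$ is diagonal.

At order one, the $\alpha\beta$-entry of $P$ applied to a function $\phi$ is a bidifferential operator in $h$ and $\phi$. Let $s(\xi,\zeta)$ be its symbol, which is a polynomial. The order-one condition says that

$$(\partial_y-\nu_\alpha\partial_x)s+\big((\nu_\gamma-\nu_\alpha)\xi+(\nu_\beta-\nu_\alpha)\zeta\big)s$$

is the symbol of

$$m^\alpha_{\beta\gamma}\,D\big(hP_0^{\beta\beta}\phi\big)-m^\beta_{\alpha\gamma}\,P_0^{\alpha\alpha}(hD\phi).$$

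Assume the hypothesis of (6.2), and suppose that $P_0^{\beta\beta}$ is nonzero, of order $d$. Comparing top degrees, we find that $(\nu_\gamma-\nu_\alpha)\xi+(\nu_\beta-\nu_\alpha)\zeta$ divides $(\xi+\zeta)\zeta^d$. This is impossible because the three eigenvalues are distinct. So (6.2) holds.

**2. The characteristic fields of (6.1).** Diagonalize a generic $U=\operatorname{diag}(\lambda_i)$ in a complex orthonormal basis. By Subsection 2.1, the components $p_i$ are nonzero and the ratios $\nu_i=a_i/p_i$ are distinct. We have $A=\operatorname{diag}(\nu_i\lambda_i)$.

The derivative $Z=A'(Y)$ is determined by $[U,Z]=[A,Y]$ and $Zp=Ya$. Its eigenvectors are the matrices $E_{ii}$, with eigenvalues $\nu_i$, and

$$r_{ij}=E_{ij}+E_{ji}+\theta E_{ii}+\theta^{-1}E_{jj},\qquad \theta=-\frac{p_j\lambda_i}{p_i\lambda_j},$$

with eigenvalues

$$\nu_{ij}=\frac{\nu_i\lambda_i-\nu_j\lambda_j}{\lambda_i-\lambda_j}.$$

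All these eigenvalues are distinct for generic $\lambda_1,\dots,\lambda_N$.

Take $(r_\alpha,r_\beta,r_\gamma)=(E_{ii},r_{ij},E_{jj})$. The map $A$ is linear on diagonal matrices, so $m^\beta_{\alpha\gamma}=0$. Differentiating $A'r_{ij}=\nu_{ij}r_{ij}$ with respect to $\lambda_j$ gives

$$m^\alpha_{\beta\gamma}=(\nu_{ij}-\nu_i)\,\frac{\partial\theta}{\partial\lambda_j}\ne0 .$$

By (6.2), the entry of $P_0$ along every $r_{ij}$ vanishes. So $P_0$ takes values in the span of the $E_{ii}$. ∎

For a constant metric the alternatives are therefore as follows. A constant or Euler unit gives a passive bi-Hamiltonian system. Any other prescribed unit gives hidden integrability conditions. A free unit excludes nondegenerate Hamiltonian operators of the class in Theorem 6.1.
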